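# Tetrahedral Order in the Triangular Kondo Lattice Model at van Hove Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electrons on the triangular lattice at three-quarter filling, coupled with strength $J$ to classical unit spins. Martin and Batista predicted that for small $J$ the spins order in a non-coplanar tetrahedral pattern, in which the electrons form a quantum Hall insulator without magnetic field. We compare this state with all spin configurations, of arbitrary period. First we prove that the ground state correlations converge to the tetrahedral ones as $J\to0$. Then we add an arbitrarily weak first- and second-neighbor superexchange, and prove that for all small $J$ the periodic ground states are exactly the tetrahedral ones, with Hall conductance $\pm e^2/h$.

## 1. Introduction

Electrons moving through non-coplanar magnetic moments acquire a Berry phase and can carry a Hall current in zero field. The basic example is due to Martin and Batista [10]. On the triangular lattice at filling $3/4$, the Fermi surface consists of straight, perfectly nested segments which meet at van Hove singularities. They argued that a weak Kondo coupling $J$ orders classical spins along the four axes of a regular tetrahedron, and showed that this state is a quantum Hall insulator. Tetrahedral order has since been observed in Co$_{1/3}$TaS$_2$ [12].

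That this state is the ground state has remained a prediction. It is supported by comparisons among small unit cells [2], by fourth-order perturbation theory [3] and by simulations [4]; see [16] for recent work on a related model. To our knowledge, no energy bound singling it out among all configurations was known.

In this paper we prove two such bounds. The first establishes the predicted order in the limit $J\to0$, with a rate. The second identifies the ground states exactly once a superexchange of size $J^\eta$ is present, for some $\eta>0$. That superexchange gives collinear, coplanar and tetrahedral states the same energy, so the selection is made by the electrons. We do not prove exact minimality at fixed $J$ when the superexchange is strictly zero.

The closest rigorous results are those of Kennedy and Lieb [9] and Brandt and Schmidt [5], who found the ground states of the half-filled Falicov–Kimball model on bipartite lattices. There the optimal potential anticommutes with the hopping, and concavity of the square root gives a sharp bound. For the triangular Falicov–Kimball model there are results at strong coupling [7]. Our problem has no particle-hole symmetry, and its perturbation series has infrared divergent coefficients.

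The proof uses the fact that anticommutation holds approximately near each face of the Fermi surface, each face seeing one Fourier component of the spin field. The faces outweigh the corners by a factor $\log(1/J)$. Three Kennedy–Lieb inequalities then force three equal amplitudes. For the momentum integrals we use the factorized band function and the separation of faces from corners of Rivasseau [13] and Rivasseau and Wang [14], and integration by residues across a face as in [1, 14]. The exact result needs in addition a gradient expansion with a remainder that vanishes on four-sublattice configurations.

## 2. The Model and Main Results

### 2.1 The triangular lattice and the Fermi surface

We identify the lattice with $\mathbb Z^2$. The neighbors of $x$ are $x\pm d_a$, where $d_1=(1,0)$, $d_2=(0,1)$, $d_3=(-1,-1)$. The letters $(a,b,c)$, when used as indices, denote a permutation of $(1,2,3)$. For $k\in(\mathbb R/2\pi\mathbb Z)^2$ put $k_a=k\cdot d_a$. The measure $dk$ is normalized, and $|\cdot|$ on a torus is the distance to $0$. Let
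$$Q_0=0,\quad Q_1=(0,\pi),\quad Q_2=(\pi,0),\quad Q_3=(\pi,\pi),\qquad D_\alpha(x)=e^{iQ_\alpha\cdot x}=\pm1,$$
and $\mathcal M=\{Q_1,Q_2,Q_3\}$.

Set $t_a=2\cos\frac{k_a}2$ and $v_a=2\cos\frac{k_b-k_c}2$. This pair is defined up to a common sign, and $t_bt_c=t_a+v_a$. The band function is
$$e(k)=2+2\sum_a\cos k_a=t_1t_2t_3=t_a(t_a+v_a).\tag{2.1}$$
The set $\{e<0\}$ consists of two triangles of total measure $1/4$, with sides on the lines $t_a=0$ and vertices in $\mathcal M$.

The values $e(k+Q_b)$ and $e(k+Q_c)$ are $\sqrt{4-t_a^2}\,\big(\sqrt{4-t_a^2}\pm\sqrt{4-v_a^2}\big)$. We shall use the nesting relations
$$e(k+Q_a)=t_a(t_a-v_a),\qquad e(k+Q_b)\ge\tfrac12(v_a^2-t_a^2)\quad\text{if }|t_a|\le|v_a|.\tag{2.2}$$
Functions of $k$ are identified with Fourier multipliers, and $K$ is the multiplier $e$.

### 2.2 The energy of a spin configuration

A *configuration* is a periodic field of unit vectors $S_x=\sum_q\hat S(q)e^{iq\cdot x}\in\mathbb R^3$. Its period $L$ is arbitrary, and we take it even. The one-electron Hamiltonian on $\ell^2(\mathbb Z^2;\mathbb C^2)$ is
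$$(h_S\psi)(x)=-\sum_{a,\pm}\psi(x\pm d_a)-J(S_x\cdot\sigma)\psi(x),$$
where $\sigma$ is the vector of Pauli matrices. Thus $h_S=2-H_S$, with $H_S=K+V$ and $V=JS\cdot\sigma$.

Let $\mathcal T$ be the trace per site, so that $\mathcal T1=2$, and let $\langle\cdot\rangle$ denote spatial averages. We write $\|X\|_2^2=\mathcal T(X^*X)$ for operators and $\|\xi\|_2^2=\langle|\xi|^2\rangle$ for fields. The operator norm is $\|X\|$.

**Definition 2.1.** The energy per site at filling $3/4$ is
$$\mathcal E(S)=\min\{\mathcal T(h_S\gamma):\ \gamma\text{ periodic},\ 0\le\gamma\le1,\ \mathcal T\gamma=3/2\}.$$

**Definition 2.2.** For a unit vector $r$, let $S^r=(r_1D_1,r_2D_2,r_3D_3)$. Let $S^*=S^{r^*}$, where $r^*=(1,1,1)/\sqrt3$. The configurations $OS^*$ with $O\in O(3)$ are called *tetrahedral*.

Throughout, $\ell=\log(1/J)$ and $\Delta=J/\sqrt3$. The positive constants $c,C$ do not depend on $J$, $S$ or $L$. The spectrum and density of states of $H_S$ are invariant under $O(3)$, the map $S\to-S$ being implemented by time reversal.

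The gap and Hall conductance of $S^*$ were found in [10]. We need the following form of that computation.

**Lemma 2.3.** *Let $0<J<1/2$ and $s_a=\sin k_a$.*

*(a) The Bloch matrix of $H_{S^r}$ consists of two copies of a $4\times4$ matrix $\mathsf h(k)$, and*
$$\det(\mathsf h-z)=-64s_1^2s_2^2s_3^2-8\sum_a\big(J^2(1-2r_a^2)-z^2\big)s_a^2+(J^2-z^2)(J^2-z^2+8z).\tag{2.3}$$

*(b) If $\max_a r_a^2\le3/8$, every $\mu\in[-J/2,-J^2/8]$ lies in a gap of $H_{S^r}$, and $\mathcal T\,1(H_{S^r}<\mu)=1/2$.*

*(c) The filled bands of $h_{S^*}$ have total Chern number $\pm1$.*

*Proof.* (a) Use the momenta $k+Q_\alpha$ as a basis, put $e_\alpha=e(k+Q_\alpha)$, and conjugate by $\mathrm{diag}(1,\sigma_1,\sigma_2,\sigma_3)$. This gives two copies of the Hermitian matrix
$$\mathsf h_{\alpha\alpha}=e_\alpha,\qquad \mathsf h_{0a}=Jr_a,\qquad \mathsf h_{ab}=-i\epsilon_{abc}Jr_c .$$
With $y_\alpha=e_\alpha-z$, the determinant is $\prod_\alpha y_\alpha-J^2\sum_ar_a^2(y_0y_a+y_by_c)+J^4$. One has $e_0e_a+e_be_c=8(s_b^2+s_c^2-s_a^2)$. The elementary symmetric functions of the $e_\alpha$ are $8$, $8\sum s_a^2$, $0$ and $-64\prod s_a^2$. This gives (2.3).

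(b) For $z$ in this interval, (2.3) is negative for all $k$. At $k_1=k_2=2\pi/3$ the $e_\alpha$ are $-1,3,3,3$, so exactly one eigenvalue lies below $z$.

(c) Let $J>0$ be arbitrary. For real $z$, the minor of $\mathsf h-z$ with rows $0,2,3$ and columns $1,2,3$ has imaginary part $\Delta^2(e_2-e_3)$. A double eigenvalue thus forces $e_2=e_3$, and by symmetry it forces all $e_\alpha$ to be equal. Then all $\cos k_a$ vanish, which is impossible. Hence the Chern number of the two lowest bands of $H_{S^*}$ is independent of $J$.

As $J\to\infty$, these bands converge to the lower band of the spinless hopping model with flux $\pm\pi/2$ per triangle. Up to an additive constant, its Bloch matrix is proportional to $\sum_a\sigma_a\cos k_a$, on half of the torus. The direction of $(\cos k_a)_a$ has degree $\pm2$ on the whole torus, so the Chern number is $\pm1$. The filled bands of $h_{S^*}$ are the complementary ones. ∎

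### 2.3 The main results

We measure the distance from tetrahedral order, and from the ordering vectors $\mathcal M$, by
$$\mathcal D_n(S)=\big\langle(S_x\cdot S_{x+n}-S^*_0\cdot S^*_n)^2\big\rangle,\qquad \mathcal G(S)=\sum_q|\hat S(q)|^2\operatorname{dist}(q,\mathcal M)^2 .$$
Here $S^*_0\cdot S^*_n$ equals $1$ for $n\in2\mathbb Z^2$ and $-1/3$ otherwise.

**Theorem 2.4.** *For all sufficiently small $J$, every configuration $S$ and every $|n|\le J^{-2/5}$,*
$$\mathcal E(S)-\mathcal E(S^*)\ \ge\ cJ^2\ell\,\mathcal D_n(S)-CJ^2\log\ell .$$

The energy per site on an $L\times L$ torus differs from $\mathcal E$ by $O(1/L)$, as one sees by cutting the boundary bonds. So every ground state on a torus of even side $L\ge J^{-2}$ satisfies
$$\mathcal D_n(S)\le C\,\frac{\log\log(1/J)}{\log(1/J)}\qquad(|n|\le J^{-2/5}).$$
In particular, the triple product of the spins on an elementary triangle has modulus $4/(3\sqrt3)+o(1)$, except on a vanishing fraction of the triangles.

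**Theorem 2.5.** *There is $\eta>0$ such that, for all sufficiently small $J$, every configuration $S$ and every $|n|\le J^{-2/5}$,*
$$\mathcal E(S)-\mathcal E(S^*)\ \ge\ cJ^2\ell\,\mathcal D_n(S)-J^\eta\,\mathcal G(S).$$

Now consider the first- and second-neighbor superexchange
$$\mathcal W(S)=\sum_a\big\langle S_x\cdot S_{x+d_a}+j_2\,S_x\cdot S_{x+d_b-d_c}\big\rangle,\qquad \tfrac18<j_2<1 .$$
Its symbol is minimal on $\mathcal M$ for $1/8\le j_2\le1$ [8]. For $j_2=1/5$ it exceeds its minimum by $\frac1{10}\sum_{a<b}t_a^2t_b^2\ge c\operatorname{dist}(\cdot,\mathcal M)^2$. Since the symbol is affine in $j_2$,
$$\mathcal W(S)-\mathcal W(S^*)\ge c_{\mathcal W}\,\mathcal G(S),\qquad c_{\mathcal W}>0 .$$
All the configurations $S^r$ minimize $\mathcal W$, including the collinear ones.

**Corollary 2.6 (Spontaneous quantum Hall effect).** *Let $J$ be sufficiently small and $\kappa\ge J^\eta/c_{\mathcal W}$. The minimizers of $\mathcal E+\kappa\mathcal W$ are exactly the tetrahedral configurations. They form two $SO(3)$-orbits, exchanged by time reversal. In each of them the electrons are gapped, and the Hall conductances of the two orbits are $e^2/h$ and $-e^2/h$.*

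*Proof.* By Theorem 2.5, the excess energy over $S^*$ is at least $cJ^2\ell\,\mathcal D_n$. If $\mathcal D_n=0$ for $|n|\le2$, then $S$ is tetrahedral. The rest follows from Lemma 2.3 and the equality of Hall conductance and Chern number [15]. ∎

## 3. Faces, Corners and the Bubble Integrals

For $\omega>0$ put $G_\omega=(e-i\omega)^{-1}$ and
$$\Pi_\omega(q)=-\operatorname{Re}\int G_\omega(k)G_\omega(k+q)\,dk,\qquad \bar\Pi_\omega(q)=\int|G_\omega(k)G_\omega(k+q)|\,dk .$$
The natural distance to $\mathcal M$ is anisotropic:
$$\rho_a(q)=|q_a|+|q-Q_a|^2,\qquad \rho=\min_a\rho_a .$$

**Lemma 3.1.** *For $0<\omega\le1$ the following bounds hold.*

1. $\omega\bar\Pi_\omega(0)=\frac3{4\pi}\log\frac1\omega+O(1)$. *If $\rho(q)\le1$, then $\bar\Pi_\omega(q)\le\frac13\bar\Pi_\omega(0)+C/\omega$.*
2. $\omega\big(\Pi_\omega(q)-\Pi_\omega(Q_1)\big)\le C-\frac1{4\pi}\log\big(1+\rho(q)/\omega\big)$.
3. *If $\rho(q)\le\omega$, then* $\omega|\Pi_\omega(q)-\Pi_\omega(Q_1)|\le C\log(2/\omega)\sqrt{\rho(q)/\omega}$.

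*Proof.* Define the face regions $Z_a=\{|t_a|\le|v_a|/4\}$, and let the corner region $Z_0$ be the complement of their union. On $Z_a$ we have $|e|\ge\frac34|t_av_a|\ge3t_a^2$ and $|t_b|\ge\frac32|t_a|$. In particular the face regions are disjoint up to null sets.

The largest $|t_a|$ is at least $1$, since $\sum t_a^2=e+4\ge3$. On $Z_0$ the other two are within a factor $5$ of each other. Hence $|e|\ge c\operatorname{dist}(k,\mathcal M)^2$ on $Z_0$.

*Mixed terms.* It follows that $\int_{Z_0}|G_\omega|^2\le C/\omega$. Also, on any circle $k_a=\text{const}$, the integral of $|G_\omega|$ outside $Z_a$ is at most $C\omega^{-1/2}$, while $|G_\omega|\le C/(\omega+t_a^2)$ on $Z_a$. So, up to $O(1/\omega)$, both bubbles come from pairs $k,k+q$ in the same face region.

*Linearization.* On $Z_a$ use the coordinates $u=\pi-k_a$ and $\theta=k_b+k_a/2$. Then $t_a=2\sin(u/2)$ and $v=v_a=2\cos\theta$. For $u\in\mathbb R$ put
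$$g(u,\theta)=\frac{1(|v|\ge\sqrt\omega)}{uv-i\omega}.$$
Since $|e-uv|\le Cu^2$ on $Z_a$,
$$\int|g|^2du=\frac{\pi\,1(|v|\ge\sqrt\omega)}{\omega|v|},\qquad \int|G_\omega1_{Z_a}-g|^2du\le\frac C{(|v|+\sqrt\omega)^3}.$$
By the Schwarz inequality in $u$, replacing $G_\omega1_{Z_a}$ by $g$ in a bubble costs at most $C\omega^{-3/4}\int(|v|+\sqrt\omega)^{-3/2}d\theta\le C/\omega$. In particular,
$$\omega\int_{Z_a}|G_\omega|^2dk=\tfrac1{4\pi}\log\tfrac1\omega+O(1).$$
If $\rho_a(q)\le1$, then $|q_b|,|q_c|\ge1$, so one of the two factors is bounded in the contributions of $Z_b$ and $Z_c$. The Schwarz inequality on $Z_a$ completes the proof of 1.

*Residues.* Let $\theta_q=q_b+q_a/2$, $v'=2\cos(\theta+\theta_q)$ and $s=|v|+|v'|$. The $u$-integral of $-g(u,\theta)g(u-q_a,\theta+\theta_q)$ vanishes if $vv'>0$. If $vv'<0$ and $|v|,|v'|\ge\sqrt\omega$, it equals $2\pi/(\omega s\pm iq_avv')$. Hence $\omega\Pi_\omega(q)=\sum_aI_a+O(1)$, with
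$$I_a=\frac1{2\pi}\int_{vv'<0,\ |v|,|v'|\ge\sqrt\omega}\frac{d\theta}{s\,\big(1+(q_avv'/\omega s)^2\big)} .$$
Put $p=|\theta_q-\pi|\in[0,\pi]$ and $\varphi=\theta+\theta_q/2$. On the domain of integration,
$$vv'=4\big(\sin^2\tfrac p2-\sin^2\varphi\big),\qquad s=4\cos\tfrac p2\,|\sin\varphi| .$$
If $p\ge\pi/2$, the domain has length at most $2(\pi-p)$, and $I_a\le C$.

If $p<\pi/2$, the part $|\sin\varphi|\le2\sin\frac p2$ contributes $O(1)$. On the rest, $|vv'|/s\ge\frac34|\sin\varphi|$, and replacing $\cos\frac p2$ by $1$ in the prefactor $1/s$ costs $O(1)$. In both cases,
$$I_a\le\frac1{2\pi}\log_+\frac{\min(1,\omega/|q_a|)}{\max(p,\sqrt\omega)}+C\le\frac1{4\pi}\log\frac1{\omega+\rho_a}+C .$$
At $q=Q_a$ we have $I_a=\frac1{4\pi}\log\frac1\omega+O(1)$. At most one $\rho_a$ can be small, so 2 follows.

*Continuity.* Suppose $\rho_a(q)\le\omega$. Move from $Q_a$ to $q$, first at $q_a=0$ and then at fixed $\theta_q$. Let primes denote values at the shifted momentum. On the first segment, (2.1) gives $t_a^2\le|e|+|e'|+p^2$. Therefore
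$$|G_\omega\,\partial_{\theta}G'_\omega|\le2|t_a||G_\omega||G'_\omega|^2\le C\omega^{-1/2}\big(|G_\omega|^2+|G'_\omega|^2\big).$$
On the second segment use $|\nabla G_\omega|\le C|G_\omega|/\omega$. Together with 1, this proves 3. ∎

## 4. The Lower Bound on the Energy

### 4.1 Two elementary lemmas

Put $\Omega_\mu(S)=\mathcal T(\mu-H_S)_+-\mu/2$.

**Lemma 4.1.** *We have $\mathcal E(S)\ge-1-\Omega_\mu(S)$, with equality if $\mathcal T1(H_S<\mu)=1/2$. For $|\mu|\le J$, we have $|\Omega_\mu-\Omega_0|\le C|\mu|J\ell$.*

*Proof.* The operator $\gamma'=1-\gamma$ has trace $1/2$, and $\mathcal T(h_S\gamma)=-1+\mu/2+\mathcal T((H_S-\mu)\gamma')$. This gives the first claim.

Next, $\partial_\mu\Omega_\mu=\mathcal T1(H_S<\mu)-1/2$. Since $\|V\|=J$, its modulus is at most twice the measure of $\{|e|\le2J\}$. That measure is $O(J\ell)$ by Lemma 3.1. ∎

For vectors $m_a\in\mathbb R^3$ set
$$A(m)=\sum_{a=1}^3\big(|m_a|^2-\tfrac13\big)^2 .$$

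**Lemma 4.2.** *Let $m_a$ be periodic fields bounded by $C$. Suppose that $\|S-\sum_aD_am_a\|_2\le\beta$, and that $\|m_a(\cdot+n')-m_a\|_2\le\beta$ for $n'\in\{n\}\cup\{0,1\}^2$. Then $\mathcal D_n(S)\le C\langle A(m)\rangle+C\beta^2$.*

*Proof.* All errors are in $\|\cdot\|_2$. We have $S_{x+n'}=\sum_aD_a(x+n')m_a(x)+O(\beta)$. The four conditions $|S_{x+n'}|=1$, $n'\in\{0,1\}^2$, give $m_a\cdot m_b=O(\beta)$ for $a\ne b$. Hence $S_x\cdot S_{x+n}=\sum_aD_a(n)|m_a(x)|^2+O(\beta)$, while $S_0^*\cdot S_n^*=\frac13\sum_aD_a(n)$. ∎

Let $\rho_0=J^{9/10}$. In this section, $m_a$ is obtained from $D_aS$ by applying the multiplier $(1-|p_a|/\rho_0)_+(1-|p_b|/\sqrt{\rho_0})_+$, for a fixed choice of $b\neq a$. Its kernel is a probability distribution, so $|m_a|\le1$. Define
$$\mathcal R=\sum_q|\hat S(q)|^2\min\big(1,\rho(q)/\rho_0\big).$$
By Parseval's identity, the hypotheses of Lemma 4.2 hold with $\beta^2=C\mathcal R$ whenever $|n|\le J^{-2/5}$.

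**Proposition 4.3.** *For sufficiently small $J$,*
$$\Omega_0(S)-\Omega_0(S^*)\le CJ^2\log\ell-cJ^2\ell\,\langle A(m)\rangle-cJ^2\ell^2\,\mathcal R .$$

Put $\Lambda_S(\omega)=\mathcal T\log|H_S-i\omega|$. The identity $\int_0^\infty\log(1+x^2/\omega^2)\,d\omega=\pi|x|$ gives
$$\Omega_0(S)-\Omega_0(S^*)=\frac1\pi\int_0^\infty(\Lambda_S-\Lambda_{S^*})\,d\omega.\tag{4.1}$$
We split the integral at $\omega_0=J\ell$.

### 4.2 The high frequencies

**Lemma 4.4.** $\displaystyle\int_{\omega_0}^\infty(\Lambda_S-\Lambda_{S^*})\,d\omega\le CJ^2\log\ell-cJ^2\ell^2\mathcal R$.

*Proof.* Expand $\operatorname{Re}\mathcal T\log(1+G_\omega V)$. The odd orders vanish by time reversal, so
$$\Lambda_S-\mathcal T\log|K-i\omega|=J^2\sum_q|\hat S(q)|^2\Pi_\omega(q)+O\big(J^4\omega^{-2}\bar\Pi_\omega(0)\big).$$
The remainder, and the range $\omega\ge1$, contribute $O(J^2)$.

Apply part 2 of Lemma 3.1 for $\omega\le\ell^2\rho(q)$, and part 3 for larger $\omega$. This gives
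$$\int_{\omega_0}^1\big(\Pi_\omega(q)-\Pi_\omega(Q_1)\big)d\omega\le C\log\ell-c\log_+^2\frac{\rho(q)}{\omega_0}.$$
Distinguishing whether or not $\rho\ge J^{19/20}$, we find $\log_+^2(\rho/\omega_0)\ge c\ell^2\min(1,\rho/\rho_0)-1$. Now sum over $q$. ∎

### 4.3 The low frequencies

For $0<\omega\le\omega_0$, let $\varpi=(\omega^2+\Delta^2)^{1/2}$ and $\Gamma=|G_\varpi|$. Write
$$Y=\Gamma^{1/2}(H_S-i\omega)\Gamma^{1/2}=U+X,\qquad U=\Gamma\,(e-i\omega),\quad X=\Gamma^{1/2}V\Gamma^{1/2}.$$
Then $\|Y\|\le C$, and
$$B_S:=Y^*Y-1=X^2-\Delta^2\Gamma^2+U^*X+XU .$$
Determinants are multiplicative in each Bloch fiber, so
$$2(\Lambda_S-\Lambda_{S^*})=\mathcal T\log(1+B_S)-\mathcal T\log(1+B_{S^*}).\tag{4.2}$$

The terms of $B_S$ linear in $X$ have zero spin trace. By Lemma 3.1, and by $\bar\Pi_\varpi(q)\le\bar\Pi_\varpi(0)$ when $\rho(q)>1$,
$$\mathcal TB_S=2J^2\sum_q|\hat S(q)|^2\big(\bar\Pi_\varpi(q)-\tfrac13\bar\Pi_\varpi(0)\big)\le\frac{CJ^2}\varpi(1+\ell\mathcal R).$$
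Since $\log(1+x)\le x-cx^2$ on $(-1,C]$, we obtain
$$\mathcal T\log(1+B_S)\le\frac{CJ^2}{\varpi}(1+\ell\mathcal R)-c\|B_S\|_2^2.\tag{4.3}$$
The tetrahedral state nearly saturates this bound.

**Lemma 4.5.** $\mathcal T\log(1+B_{S^*})\ge-CJ^2\varpi^{-1}\log(2\varpi/\omega)$.

*Proof.* The left side equals $\int\log|d/d_0|\,dk$, where $d=\det(\mathsf h-i\omega)$ and $d_0=\prod_\alpha(e_\alpha-i\varpi)$. Put $W=64\prod s_a^2+8\varpi^2\sum s_a^2$. By (2.3),
$$d=-W+(J^2+\omega^2)(J^2+\omega^2+8i\omega),\qquad d_0=-W+\varpi^4+8i\varpi^3 .$$
Thus $|d-d_0|\le CJ^2\varpi$ and $|d|\ge8\omega\varpi^2$, whence $|d/d_0|\ge c\omega/\varpi$. Concavity of the logarithm gives
$$\log|d/d_0|\ge-CJ^2\varpi\,|d_0|^{-1}\log(2\varpi/\omega).$$

It remains to show that $\int|d_0|^{-1}dk\le C\varpi^{-2}$. We have $|d_0|\ge c(W+\varpi^3)$. Where $|s_1|$ is the smallest of the $|s_a|$, the other two agree within a factor $2$. Integration over $k_1$ in this region gives at most $C\min(|s_2|\varpi^{-3},\varpi^{-1}|s_2|^{-3})$. The integral of this bound over $k_2$ is $O(\varpi^{-2})$. ∎

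The last term of (4.3) controls the amplitudes.

**Lemma 4.6.** *For $0<\omega\le J$, we have $\|B_S\|_2^2\ge J\ell\,\big(c\langle A(m)\rangle-C\mathcal R-CJ^{1/5}\big)$.*

*Proof.* Let $X_a=J\Gamma^{1/2}(D_am_a\cdot\sigma)\Gamma^{1/2}$ and $\tilde X=\sum_aX_a$. These operators have norm $O(1)$. By Lemma 3.1,
$$\|X^2-\tilde X^2\|_2\le C\|X-\tilde X\|_2\le C\sqrt{J\ell\mathcal R}.$$

Let $P_a$ be the Fourier projection onto
$$T_a=\{J^{3/10}\le|v_a|\le J^{1/5},\ |t_av_a|\le J\}.$$
The measure of $T_a$ is of order $J\ell$, and $\Gamma$ is of order $1/J$ on it. Let $k\in T_a$ and $|p|\le C\sqrt{\rho_0}$. Formulas (2.1) and (2.2) give two facts:

- If $b\ne a$, then $e(k+p+Q_b)\ge cJ^{3/5}$.
- If $|p_a|\le2\rho_0$, then $e(k+p)$ and $-e(k+p+Q_a)$ both equal $e(k)+O(J^{11/10})$. At these two points $\Gamma$ equals $\Gamma(k)(1+O(J^{1/10}))$.

By the first fact, $X_bP_a$ and $X_bX_aP_a$ have operator norm $O(J^{1/5})$.

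We use the second fact in $X_a^2P_a$. First commute the middle factor $\Gamma$ through the right-hand factor $D_am_a\cdot\sigma$. Then commute the left factor $\Gamma^{1/2}$ through $(D_am_a\cdot\sigma)^2=|m_a|^2$. Estimating both commutators by Parseval's identity, we get
$$\big\|\tilde X^2P_a-J^2|m_a|^2\Gamma^2P_a\big\|_2\le CJ^{1/10}\sqrt{J\ell}.$$

The normalized partial trace over spin contracts $\|\cdot\|_2$ and annihilates $U^*X+XU$. Therefore
$$\|B_S\|_2\ge\big\|J^2(|m_a|^2-\tfrac13)\Gamma^2P_a\big\|_2-C\sqrt{J\ell}\,\big(\sqrt{\mathcal R}+J^{1/10}\big).$$
The first term is at least $c\sqrt{J\ell}\,\big\||m_a|^2-\frac13\big\|_2$. Square and sum over $a$. ∎

### 4.4 Proof of Theorem 2.4

Insert (4.3) and Lemmas 4.5 and 4.6 into (4.2), and integrate:
$$\int_0^{\omega_0}(\Lambda_S-\Lambda_{S^*})\,d\omega\le CJ^2(1+\ell\mathcal R)\log\ell-cJ^2\ell\,\langle A(m)\rangle .$$
The term containing $\mathcal R$ is absorbed by Lemma 4.4. In view of (4.1), this proves Proposition 4.3.

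By Lemmas 2.3 and 4.1, $\mathcal E(S^*)=-1-\Omega_0(S^*)+O(J^3\ell)$ and $\mathcal E(S)\ge-1-\Omega_0(S)$. Lemma 4.2 now gives the theorem. ∎

## 5. The Gradient Expansion

We now replace the error term of Theorem 2.4 by a small multiple of $\mathcal G=\mathcal G(S)$. Fix a smooth even function $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

### 5.1 The smoothed energy

Let $0<\theta_0\le1/8$ be a constant, to be fixed in Lemma 5.2. Let $\nu$ be a probability measure on $[-2\theta_0J,-\theta_0J]$, obtained by rescaling a fixed smooth density. Put
$$f(x)=\int\big((\mu-x)_+-\mu/4\big)\,d\nu(\mu),\qquad F(S)=\mathcal Tf(H_S)=\int\Omega_\mu(S)\,d\nu(\mu).$$
By Lemmas 2.3 and 4.1,
$$\mathcal E(S)-\mathcal E(S^*)\ge F(S^*)-F(S).\tag{5.1}$$
We also use $F$ for fields which are merely bounded by a fixed constant.

We represent $f$ by the Helffer–Sjöstrand formula [6]. Apply the Cauchy–Pompeiu formula on the square $|x|,|y|\le20$ to
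$$f(x)+iyf'(x)+\zeta(y/J)\sum_{j=2}^{10}f^{(j)}(x)\frac{(iy)^j}{j!}.$$
This gives $f(x)=\int(x-z)^{-1}d\mathsf m(z)$ for $|x|\le10$.

Put $\omega=|\operatorname{Im}z|$ and $\lambda=1+J/\omega$. The interior part of $|\mathsf m|$ is supported in $|\operatorname{Re}z|\le J$, and its marginal in $\omega$ has density at most $C\omega\lambda^{-9}$. The boundary part has bounded mass and lies far from all the spectra below. We assign it $\omega=1$. Hence
$$\int\lambda^5\omega^{-2}d|\mathsf m|\le C\ell,\qquad\int\lambda^5\omega^{-j}d|\mathsf m|\le CJ^{2-j}\quad(j=3,4).\tag{5.2}$$

Let $R=(H_S-z)^{-1}$. For $z$ in the interior part,
$$R=(K-z)^{-1}(1-VR),\qquad\|1-VR\|\le C\lambda,\qquad|e-z|^{-1}\le C\lambda|G_{\omega+J}|.\tag{5.3}$$
By Lemma 3.1, every multiplication operator $\phi$ therefore satisfies
$$\|\phi R\|_2\le C\lambda^2\sqrt{\ell/\omega}\;\|\phi\|_2 .\tag{5.4}$$

**Lemma 5.1.** *On bounded fields, $|F''[\xi,\xi']|\le CJ^2\ell^2\|\xi\|_2\|\xi'\|_2$ and $|F'''[\xi,\xi,\xi]|\le CJ^2\ell\,\|\xi\|_\infty^3$.*

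*Proof.* Differentiate $\mathcal TR$. Use (5.4) for two factors and $\|R\|\le1/\omega$ for the others, and integrate with (5.2). ∎

### 5.2 The local potential

For $m=(m_0,\dots,m_3)\in(\mathbb R^3)^4$ put
$$w(m)=F\Big(\sum_\alpha D_\alpha m_\alpha\Big),\qquad N(m)^2=|m_0|^2+\sum_{x\in\{0,1\}^2}\Big(\Big|\sum_\alpha D_\alpha(x)m_\alpha\Big|^2-1\Big)^2 .$$

**Lemma 5.2.** *If $\theta_0$ is small enough, there is a number $\Lambda_0=O(J^2\ell^2)$ such that, for $m$ in a fixed bounded set,*
$$w(m)\le F(S^*)+\Lambda_0(|m|^2-1)-c_1J^2\ell\,A(m)+CJ^2\ell^5N(m)^2,\qquad c_1>0 .$$

*Proof.* Let $m^*$ correspond to $S^*$. The function $w$ is invariant under lattice translations, lattice rotations by $2\pi/3$, and $O(3)$. The only vectors fixed by the stabilizer of $m^*$ are its multiples. So $\tilde w=w-\Lambda_0|m|^2$ is critical at $m^*$ for some $\Lambda_0$. Since $\nabla w(0)=0$, Lemma 5.1 gives $|\Lambda_0|\le CJ^2\ell^2$.

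*The configurations $S^r$.* On the unit sphere put $u(r)=(F(S^*)-F(S^r))/(J^2\ell)$, and take $r_a\ge0$. Proposition 4.3 and Lemma 4.1 give
$$u(r)\ge c|r-r^*|^2-C\theta_0-o(1)\qquad(J\to0),$$
with $c,C$ independent of $\theta_0$. If $\max r_a^2\le3/8$, the term $C\theta_0$ is absent, because $\Omega_\mu$ is constant in the gap of Lemma 2.3. Otherwise $|r-r^*|\ge c$. We can thus fix $\theta_0$ so that $u\ge c|r-r^*|^2-o(1)$ in both cases.

By symmetry, the second-order Taylor polynomial of $r\mapsto F(S^r)$ at $r=0$ is constant on the sphere. By Lemma 5.1, $u$ is then bounded in $C^3$ uniformly in $J$. It vanishes at $r^*$ together with its gradient. Testing the lower bound at a small fixed distance from $r^*$ shows that the Hessian of $u$ at $r^*$ is uniformly positive. Using Taylor's formula near $r^*$ and the lower bound elsewhere, we conclude that
$$u(r)\ge c|r-r^*|^2 .\tag{5.5}$$

*General $m$.* Write $N=N(m)$. The Gram matrix of $m_1,m_2,m_3$ is within $CN$ of a matrix $\mathrm{diag}(r_a^2)$ with $|r|=1$ and $r_a\ge0$. In particular $A(m)\le C|r-r^*|^2+CN^2$.

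By polar decomposition and $O(3)$-invariance, we may assume that the matrix $(m_1,m_2,m_3)$ is the square root of its Gram matrix. Let $m'$ correspond to $S^r$. The matrix square root is $\frac12$-Hölder, so $|m-m'|\le C\sqrt N$. If all $r_a\ge1/2$, then $|m-m'|\le CN$.

When all $r_a\ge1/2$, Lemma 5.1 gives
$$\tilde w(m)-\tilde w(m')\le CJ^2\ell^2\big(|r-r^*|N+N^2\big).$$
Otherwise $|r-r^*|\ge c$, and this difference is at most $CJ^2\ell^2\sqrt N$. In both cases (5.5) and Young's inequality prove the lemma. ∎

### 5.3 Slowly varying amplitudes

Let $0<\eta\le1/20$, $\varepsilon=J^{2\eta}$ and $\delta=\varepsilon^3$. From now on the amplitudes are
$$m_\alpha(y)=\sum_p\zeta(|p|/\delta)\,\hat S(Q_\alpha+p)\,e^{ip\cdot y},\qquad y\in\mathbb R^2/L\mathbb Z^2,\quad\alpha=0,\dots,3 .$$
They satisfy
$$|m|\le C,\qquad|\nabla m|\le C\delta,\qquad\|\nabla m\|_2^2+\|m_0\|_2^2\le C\mathcal G,\qquad\|\nabla m_0\|_2^2\le C\delta^2\mathcal G .$$
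Let $S^y_x=\sum_\alpha D_\alpha(x)m_\alpha(y+x)$. For $y\in[-1,1]^2$ we have $\|S^y-S\|_2^2\le C\delta^{-2}\mathcal G$.

A quartic polynomial in $m(y)$ has frequencies at most $8\delta$. Its mean over $y$ therefore equals its mean over any coset of $2\mathbb Z^2$. This and Parseval's identity give
$$\langle N(m)^2\rangle+\big|\langle|m|^2\rangle-1\big|\le C\delta^{-2}\mathcal G.\tag{5.6}$$

**Lemma 5.3.** $|F(S)-\langle F(S^y)\rangle_y|\le CJ^2\ell^2\delta^{-2}\mathcal G$.

*Proof.* Since $F(S^y)$ is $2\mathbb Z^2$-periodic in $y$, we may average over $[-1,1]^2$. Expand $F$ around $S$. The second-order remainder obeys the claimed bound by Lemma 5.1.

Let $\xi$ be the gradient field of $F$ at $S$, and let $p(q)$ be the distance from $q$ to $\{Q_0,\dots,Q_3\}$. Translation invariance and Lemma 5.1 give
$$\|\xi(\cdot+2d_j)-\xi\|_2\le CJ^2\ell^2\,\|S(\cdot+2d_j)-S\|_2 .$$
Hence $\sum_q p^2|\hat\xi|^2\le CJ^4\ell^4\mathcal G$. The Fourier coefficients of $\langle S^y\rangle_y-S$ are bounded by $C\delta^{-2}p^2|\hat S|$, because the term linear in $y$ averages to zero. The Schwarz inequality now bounds the first-order term. ∎

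For real $s$, define the family of operators
$$H^{s,y}=K+V,\qquad V=\sum_\alpha V^\alpha,\qquad V^\alpha(x)=JD_\alpha(x)\,m_\alpha(y+sx)\cdot\sigma .$$
For such families, $\mathcal T$ includes the average over $y$. It is again a trace, and (5.3) and (5.4) remain valid. Put $\Phi(s)=\mathcal Tf(H^{s,y})$. Then
$$\Phi(0)=\langle w(m)\rangle,\qquad\Phi(1)=\langle F(S^y)\rangle_y .$$

### 5.4 The face Hamiltonians

We compare $\Phi(1)-\Phi(0)$ with the same difference for three models in which the anticommutation is exact.

Tensor the spin space with a second copy of $\mathbb C^2$, carrying Pauli matrices $\tau_i$ and the normalized trace. Replace $\sigma$ by $\sigma\tau_3$ in $V^\alpha$. By time reversal this does not change $\Phi$.

**Definition 5.4.** Let $M_a=\varepsilon^2\zeta(2v_a/\varepsilon)$. The Hamiltonian of the face $a$ is
$$H^a=K^a+V^a,\qquad K^a=t_av_a+M_aD_a\tau_1 .$$
We put $\Phi^a(s)=\mathcal Tf(H^a)$ and $R^a=(H^a-z)^{-1}$.

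The sign $D_a$ anticommutes with $t_av_a$ and commutes with $M_a$. So $(K^a)^2=E_a^2$, where $E_a^2=t_a^2v_a^2+M_a^2$. The mass $M_a$ removes the unwanted zeros on $v_a=0$.

In the coordinates $(u,\theta)$ one finds $\int(E_a^2+\omega^2)^{-1}dk\le C\ell/\omega$ for $\omega\ge J$. Hence (5.4) holds for $R^a$ as well. In the same way, treating $|v_a|\le\varepsilon/2$ separately,
$$\int(E_a^2+\Delta^2)^{-3/2}dk\le CJ^{-2}\log(1/\varepsilon)+\varepsilon^{-6}\le C\eta\,J^{-2}\ell .\tag{5.7}$$

The next lemma is the Kennedy–Lieb argument for one face.

**Lemma 5.5.** $\Phi^a(1)-\Phi^a(0)\le C_2\,\eta\,J^2\ell\,\big\langle(|m_a|^2-\frac13)^2\big\rangle$, *with $C_2$ independent of $\eta$.*

*Proof.* The unitary $D_a\tau_2$ anticommutes with $H^a$. So, up to a constant which we drop,
$$\Phi^a(s)=\tfrac12\int\mathcal T\max(|H^a|,|\mu|)\,d\nu(\mu).$$
Let $g(x)=\sqrt x$ for $x\ge\Delta^2$, and $g(x)=(x+\Delta^2)/(2\Delta)$ otherwise. This function is concave and $C^1$. Since $|\mu|\le\Delta/2$, we have $\max(|x|,|\mu|)\le g(x^2)$.

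Klein's inequality states that $\mathcal Tg(X)\le\mathcal T\big(g(Y)+g'(Y)(X-Y)\big)$ for concave $g$. Apply it at $s=1$ to $X=(H^a)^2$ and $Y=E_a^2+\Delta^2$. The terms linear in $V^a$ have zero spin trace. With $x_a=J^2(|m_a|^2-\frac13)$, we get
$$\Phi^a(1)\le\Big\langle\int\Big(\sqrt Y+\frac{x_a}{2\sqrt Y}\Big)dk\Big\rangle .$$

At $s=0$ the operators $K^a$ and $V^a$ anticommute, so $\Phi^a(0)\ge\langle\int\sqrt{Y+x_a}\,dk\rangle$. The two integrands differ by at most $\frac12x_a^2Y^{-3/2}$. Now use (5.7). ∎

### 5.5 Analysis of the error terms

Subscripts $i,j\in\{1,2\}$ denote derivatives of $K$ with respect to $k$, and of $V$ with respect to $y$.

**Lemma 5.6.** *The function $s\mapsto\mathcal TR$ is even, and*
$$\partial_s^2\,\mathcal TR=\sum_{i,j}\mathcal T\big[RV_iR\,(2K_iRK_j-K_{ij})\,RV_jR\big].\tag{5.8}$$
*The same holds for each face Hamiltonian.*

*Proof.* We pass to the environment seen from the particle, as in homogenization theory [11]. Let $\Xi=(\mathbb R^2/L\mathbb Z^2)\times(\mathbb Z^2/2\mathbb Z^2)$, with normalized measure, and let $P=-i\nabla_y$. Regard $V$ as a function on $\Xi$. Let $\hat K(k)$ be the restriction of $e^{-ik\cdot x}Ke^{ik\cdot x}$ to $2\mathbb Z^2$-periodic functions.

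On functions $x\mapsto e^{ik\cdot x}\psi(y+sx,x)$, the operator $H^{s,y}$ acts by $\psi\mapsto(\hat K(k+sP)+V)\psi$. Decomposing a lattice delta function into plane waves gives
$$\mathcal TR=\int\operatorname{tr}\,(1,\hat R\,1)_{L^2(\Xi)}\,dk,\qquad\hat R=\big(\hat K(k+sP)+V-z\big)^{-1}.$$
The same formula holds for the products in (5.8). Since $\hat K$ is even, the substitution $k\to-k$ shows evenness in $s$.

The operator $\hat R$ preserves smoothness in $y$, so we may differentiate:
$$\partial_s^2\hat R=\sum_{i,j}\hat RP_i(2\hat K_i\hat R\hat K_j-\hat K_{ij})P_j\hat R .$$
Finally, $P_j1=0$ gives $P_j\hat R1=i\hat RV_j\hat R1$. Use this on the right and the adjoint identity on the left. ∎

**Proposition 5.7.** *For $0\le s\le1$, we have $|\Phi''(s)-\sum_a(\Phi^a)''(s)|\le C\varepsilon\ell\,\mathcal G$.*

*Proof.* Put $\mathcal N=\lambda^5J^2\ell\,\mathcal G\,\omega^{-4}$. By (5.2), $\int\mathcal N\,d|\mathsf m|\le C\ell\mathcal G$. In each trace we estimate two factors of the form $V_jR$ by (5.4), and the rest in operator norm.

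The terms containing $K_{ij}$ or $K^a_{ij}$ are $O(\omega\mathcal N)$, and contribute $O(J\ell\mathcal G)$. The other terms are multiples of
$$\Psi=\mathcal T\big[K_jR\cdot V_jR\cdot R\cdot V_iR\cdot K_iR\big]=O(\mathcal N)$$
and of its analogues $\Psi^a$. The range $\omega\ge\varepsilon^6$ contributes $O(J^2\ell\varepsilon^{-12}\mathcal G)$, which is admissible. So it suffices to show that
$$\Psi=\sum_a\Psi^a+O(\varepsilon\mathcal N)\qquad\text{for }\omega\le\varepsilon^6 .$$

*Step 1: removing $V^0$.* Replace $V^0$ by $tV^0$ and differentiate in $t\in[0,1]$. If the derivative falls on $V_i$ or $V_j$, use $\|\nabla m_0\|_2\le C\delta\sqrt{\mathcal G}$. If it falls on a resolvent, apply (5.4) to $V^0R$ and $V_iR$, and use $\|V_jR\|\le C\delta\lambda$. So deleting $V^0$ changes $\Psi$ by $O(\delta\mathcal N)$.

*Step 2: localizing to the faces.* Let
$$\chi_a=\zeta(t_a/\varepsilon^2)\big(1-\zeta(v_a/\varepsilon)\big).$$
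These multipliers have disjoint supports. Moreover $\chi_a$ commutes with $D_a$, and $\chi_aM_a=0$.

Suppose that no $\chi_a(k)$ equals $1$. If all $|t_a|\ge\varepsilon^2$, then $|e|\ge\varepsilon^4$. Otherwise $|t_a|,|v_a|\le2\varepsilon$ for some $a$, and $|\nabla e|\le C\varepsilon$. By (5.3),
$$\Big\|\Big(1-\sum_a\chi_a\Big)K_jR\Big\|\le C\varepsilon\lambda/\omega .$$
Similarly, where $\chi_a\ne1$, either $E_a\ge\varepsilon^3/2$ or $|\nabla K^a|\le C\varepsilon$. So $(1-\chi_a)K_j^aR^a$ obeys the same bound. Up to $O(\varepsilon\mathcal N)$, we may therefore insert $\sum_a\chi_a$ at the left of the product in $\Psi$, and $\chi_a$ at the left of the product in $\Psi^a$.

*Step 3: intertwining.* Fix $a$ and write $\chi=\chi_a$. We claim that
$$\chi R=R^a\chi+R^aB\quad\text{with }\|B\|\le C\varepsilon\lambda,\qquad\|\chi K_j-K_j^a\chi\|\le C\varepsilon,\tag{5.9}$$
$$\|(\chi V_j-V_j^a\chi)R\|_2\le C\varepsilon\lambda^2J\sqrt{\ell\mathcal G/\omega}.\tag{5.10}$$
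The resolvent identity gives
$$B=\Big(-\chi t_a^2+[V^a,\chi]-\sum_{b\ne a}\chi V^b\Big)R .$$
We bound the three terms in turn.

- On the support of $\chi$ we have $t_a^2\le C\varepsilon|e|$, and $\|KR\|\le C\lambda$.
- The kernel of $\chi$ satisfies $\sum_x|x||\check\chi(x)|\le C\varepsilon^{-2}$. Indeed, $\chi$ is a product of two functions of one variable each, smooth on the scales $\varepsilon^2$ and $\varepsilon$. Hence $\|[V^a,\chi]\|\le CJ\delta\varepsilon^{-2}=CJ\varepsilon$.
- The operator $V^b$ shifts momenta by $Q_b+O(\delta)$. By (2.2), $\chi V^b=\chi V^b\,1(e\ge\varepsilon^2/4)$. Then (5.3) gives $\|\chi V^bR\|\le CJ\varepsilon^{-2}\lambda$.

This bounds $B$. The second bound in (5.9) follows from $\chi K_j-K_j^a\chi=\chi\,\partial_j(t_a^2)$.

For (5.10), write $\chi V_j-V_j^a\chi=[\chi,V_j^a]+\sum_{b\ne a}\chi V_j^b$ and use (5.3). By Parseval's identity, the commutator gains a factor $C\delta\|\nabla\chi\|_\infty\le C\varepsilon$ over (5.4). In the other terms $(K-z)^{-1}$ is restricted to $e\ge\varepsilon^2/4$, where it is bounded by $C\varepsilon^{-2}\le C\varepsilon\omega^{-1/2}$.

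Now move $\chi$ from left to right through the product in $\Psi$. Each factor is converted into its counterpart for $H^a$. By (5.4), (5.9) and (5.10), each conversion costs $O(\varepsilon\mathcal N)$. By cyclicity, the result is $\Psi^a$ with $\chi$ inserted. Step 2 completes the proof. ∎

### 5.6 Proof of Theorem 2.5

By Lemma 5.6, $\Phi'(0)=(\Phi^a)'(0)=0$. Taylor's formula, Proposition 5.7 and Lemma 5.5 give
$$\Phi(1)-\Phi(0)\le C_2\,\eta\,J^2\ell\,\langle A(m)\rangle+C\varepsilon\ell\,\mathcal G .$$
Lemma 5.2 and (5.6) give
$$\Phi(0)\le F(S^*)-c_1J^2\ell\,\langle A(m)\rangle+CJ^2\ell^5\delta^{-2}\mathcal G .$$
Neither $c_1$ nor $C_2$ depends on $\eta$. Fix $\eta\le\min\big(1/20,\ c_1/(2C_2)\big)$. By Lemma 5.3 and (5.1),
$$\mathcal E(S)-\mathcal E(S^*)\ge\tfrac12c_1J^2\ell\,\langle A(m)\rangle-C\varepsilon\ell\,\mathcal G .$$

Lemma 4.2 applies with $\beta^2=C(\delta^{-2}+|n|^2)\mathcal G$, and $J^2\ell\beta^2\le\varepsilon\mathcal G$ for $|n|\le J^{-2/5}$. Finally, $C\varepsilon\ell=CJ^{2\eta}\ell\le J^\eta$ for small $J$. ∎

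## 6. Conclusions and Perspectives

We have shown that electrons at van Hove filling select the tetrahedral order among all classical spin configurations on the triangular lattice. For the pure Kondo lattice model this holds in the weak coupling limit. With any fixed superexchange $\kappa\mathcal W$, $\kappa>0$, it holds exactly at small coupling. A Hamiltonian invariant under time reversal and spin rotations then has only Chern insulators as periodic ground states.

Exact minimality at $\kappa=0$ remains open. Our estimates do not exclude sparse walls between domains of opposite chirality. A heuristic power counting suggests that the tension of a wall parallel to a lattice direction is of order $J^{3/2}$ and comes from the corners of the Fermi surface, where no large logarithm is available. It would also be interesting to prove chiral long-range order at low positive temperature, as seen numerically in [4], and to treat quantum spins.
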